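\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\numberwithin{corollary}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dl}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Optimal Degenerations of Complete Intersections]{CM Stability and the Optimal Degenerations of Fano Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every smooth Fano complete intersection of degree at least three is conjectured to be K-stable. We show, in every dimension and multidegree, that the optimal degeneration of a K-unstable complete intersection is never centered at a smooth point or along a curve in the smooth locus. We also bound its weights when the center is larger. In particular, for a complete intersection of dimension at most three the center always meets the singular locus. The proof lifts the degeneration to the ambient space and varies it by translations of the affine cone. The conjecture itself is not settled here.
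\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of Results}
We fix a complex projective variety $X$ with the following properties.
\smallskip
\begin{enumerate}
\item $X=\{f_1=\dots=f_k=0\}\subset\PP^{N-1}$ is a complete intersection of dimension $n=N-k-1\geq 2$, with $k\geq1$.
\item The degrees $d_j=\deg f_j$ are at least two.
\item $X$ is klt and $r:=N-\sum d_j$ is positive. Thus $-K_X=rH$, where $H$ is the hyperplane class.
\end{enumerate}
\smallskip

For a valuation $v$ of $X$ let $A_X(v)$ be the log discrepancy and $S_X(v)$ the expected order of vanishing of $-K_X$. The stability threshold is
\begin{align}
\delta(X):=\inf_v\frac{A_X(v)}{S_X(v)}\ .
\end{align}
$X$ is K-semistable exactly when $\delta(X)\geq1$, and K-stable exactly when $\delta(X)>1$. We call $v$ \emph{optimal} if it attains the infimum. When $\delta(X)\leq 1$, optimal valuations exist and are quasi-monomial, and their graded rings define the optimal degenerations of $X$ (see \cite{bj,blz,lxz}).

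\begin{definition} (The weights of a valuation)\\
Let $v$ be quasi-monomial, with center $Z$ contained in the smooth locus of $X$. The weights $a_1\geq\dots\geq a_n\geq0$ of $v$ are defined by
\begin{align}\label{weights}
a_1+\dots+a_i=-\min v(\theta_1\wedge\dots\wedge\theta_i)\ ,
\end{align}
where the $\theta$'s run through the vector fields regular at the generic point of $Z$.
\end{definition}
The value of $v$ on a tensor is recalled in section 2.1. The $a_i$ are the elementary divisors of the module of regular vector fields with respect to $v$, and their sum is $A_X(v)$. If $v$ is monomial in local coordinates, they are the weights of these coordinates.

\begin{theorem}\label{main} (The center of an optimal degeneration)\\
Assume that $\delta(X)<1$, or that $\delta(X)=1$ and all $d_j\geq3$. Let $v$ be an optimal valuation whose center $Z$ is contained in the smooth locus of $X$, and put $z=\dim Z$. Then\\
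\ \\
i) $2\leq z\leq n-2$.\\
\ \\
ii) $a_1>a_z$. That is, the largest weight occurs fewer than $z$ times.\\
\ \\
iii) $r\,a_1\geq(\min_j d_j)\,A_X(v)$.
\end{theorem}

No relation between $n$, $k$ and the $d_j$ is assumed. The next two statements are immediate from i) and ii).

\begin{corollary}
If $n\leq3$ and $X$ is K-unstable, then the center of every optimal valuation meets the singular locus of $X$.
\end{corollary}

\begin{corollary}
If $X$ is smooth and K-unstable, then no valuation centered at a point or on a curve is optimal. Neither is the order of vanishing along a subvariety of dimension at most $n/2$.
\end{corollary}

\begin{remark}
On a smooth quadric $\delta(X)=1$, and the order of vanishing at any point is optimal. So quadrics have to be excluded when $\delta(X)=1$.
\end{remark}

\begin{remark}
Theorem \ref{main} falls short of the conjecture that all smooth Fano complete intersections are K-semistable. It leaves open the centers of dimension at least two along which the largest weight has small multiplicity. The obstacle is described in section 2.6.
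\end{remark}

\subsection{Resume of the proof}
We first replace $X$ by a K-semistable pair on $\PP^{N-1}$ whose boundary contains the hypersurfaces $\{f_j=0\}$, and we lift $v$ to a valuation with vanishing Futaki invariant. The gain is that the cone over $\PP^{N-1}$ has translations, that is, derivations of degree $-1$.

Spreading a valuation by small translations lowers its log discrepancy at least as fast as its normalized Hilbert weight. We spread the lift until the Futaki invariant vanishes for the last time. At that moment the leading terms of the translations span a foliation of some rank $q\geq k$ on the central fiber.

If $q=k$, then either the $f_j$ split off as coordinates and the spreading can be continued, or a divisor of the central fiber produces a destabilizing valuation. If $q\geq k+z$, we shrink the center to a point at a cost of $z$ units and recover $q-k$ units from the translations tangent to $X$ at that point. These two arguments leave only $k<q<k+z$.

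\subsection{Background and Motivation from Geometric Analysis}
Tian's work on CM stability began with the K-energy of hypersurfaces \cite{hyp,psc}. Paul and Tian \cite{pt} extended the CM polarization to the Hilbert scheme and identified its weight with the generalized Futaki invariant $F_1$. For the special degeneration defined by a divisorial valuation $v$, the number $-F_1$ is a positive multiple of $A_X(v)-S_X(v)$ (\cite{fujita,li}). By \cite{cds,tian}, a Fano manifold carries a K\"ahler Einstein metric exactly when it is K-polystable. Deciding whether a given manifold is K-polystable remains difficult, and the following question is open in general (see \cite{xz} and Conjectures 1.1 and 1.2 of \cite{cdg}).
\begin{center}
\emph{Is every smooth Fano complete intersection K\"ahler Einstein?}
\end{center}

The answer is yes for intersections of two quadrics \cite{agp}, for hypersurfaces of index one \cite{fujalpha} and two \cite{az}, for hypersurfaces of small index relative to the dimension \cite{azsesh}, and for complete intersections of index one with $n\geq10k$ \cite{zhuang}. Further cases are studied in \cite{hu,liuxu}. For general members there is the following result.\\
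\ \\
\textbf{Theorem} (Campo, DeVleming and Duarte Guerreiro \cite{cdg})\\
\emph{The general Fano complete intersection of any multidegree and dimension is K-polystable.}

\subsection{Valuations and Earlier Work}
The closest earlier work is that of Abban and Zhuang \cite{az,azsesh}, who bound $A_X/S_X$ from below one center at a time by adjunction along flags. Their estimates apply to all valuations with a given center, and give K-stability in a restricted range of indices. Theorem \ref{main} holds for every index but concerns optimal valuations only.

Several ideas below are borrowed. The boundary coefficients in section 2.3 come from the cone construction of \cite{lisun,liliu}, and the proof of Proposition \ref{ambient} adapts the adjunction argument of \cite{az}. Testing instability on the semistable limit of an optimal degeneration goes back to Kempf's theory \cite{kempf}; we use it in the form given to it in \cite{blz,lwx,lxz}. The principle that a derivation of negative degree should force a splitting is familiar from Wahl's theorem \cite{wahl}.

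\section{The Optimal Degeneration}
\subsection{Valuations and Hilbert Weights}
Let $u$ be a quasi-monomial (that is, Abhyankar) real valuation of a function field $K/\C$ of transcendence degree $l$. A \emph{frame} for $u$ consists of $g_1,\dots,g_l\in K$ whose initial forms in $\gr_uK$ are algebraically independent. We extend $u$ to forms by
\begin{align*}
u\Big(\sum_I \varphi_I\,\frac{dg_I}{g_I}\Big):=\min_I u(\varphi_I)\ ,
\end{align*}
and to polyvectors by using the dual basis. In characteristic zero this does not depend on the frame, and it is compatible with restriction to subfields (see \cite{temkin}). For a derivation $\dl$ we have $u(\dl)=\min_g\big(u(\dl g)-u(g)\big)$.

Now let $\mathcal{R}=\bigoplus_{m\geq0}\mathcal{R}_m$ be a finitely generated normal graded domain of dimension $l$, with $\mathcal{R}_0=\C$ and $\mathcal{R}_1\neq0$. Assume that its canonical module has a homogeneous generator $\Theta$. By a \emph{valuation of $\mathcal{R}$} we always mean a quasi-monomial valuation of its fraction field which is invariant under $\C^*$. It may take negative values on $\mathcal{R}$.

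Let $W_m(u)$ be the sum of the values of $u$ on a basis of $\mathcal{R}_m$ adapted to the filtration defined by $u$. This is the $m$th Hilbert weight of the filtration. We put
\begin{align}
A(u):=u(\Theta)\ ,\qquad h(u):=l\cdot\lim_{m\to\infty}\frac{W_m(u)}{m\dim\mathcal{R}_m}\ .
\end{align}
For a polyvector $\theta$ we have $u(\iota_\theta\Theta)=A(u)+u(\theta)$.

All the rings below are section rings of an ample Weil divisor $H$. A valuation of such a ring has the form $u_0+b\deg$, where $u_0$ comes from $\Proj\mathcal{R}$ and $b\in\mathbb{R}$. The number $A(u_0)$ is the log discrepancy, and $h(u_0)/l$ is the expected order of vanishing of $H$. Adding $b\deg$ adds $b\deg\Theta$ to $A$ and $bl$ to $h$.

We write
\begin{align*}
Q:=\C[x_1,\dots,x_N]\ ,\qquad R:=Q/(f_1,\dots,f_k)\ ,
\end{align*}
and we let $V$ be the space of constant vector fields on $\C^N$. The following two formulas will be used repeatedly.
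\begin{align}\label{binom}
\sum_{i\geq1}\dim Q_{m-i}=\frac mN\dim Q_m\ ,\qquad
\sum_{i\geq1}\dim Q_{m-id}\sim\frac m{Nd}\dim Q_m\ .
\end{align}

\subsection{Spreading a Valuation}
\begin{proposition}\label{spread}
Assume that $\mathcal{R}$ has the same Hilbert function as $Q$. Let $\dl_1,\dots,\dl_p$ be commuting derivations of $\mathcal{R}$ of degree $-1$, let $u$ be a valuation of $\mathcal{R}$, and let $t\in\mathbb{R}$. Then
\begin{align}\label{ut}
u'(g):=\min_\alpha\big(u(\dl^\alpha g)+t|\alpha|\big)\qquad(g\in\mathcal{R})
\end{align}
defines a valuation of $\mathcal{R}$, and
\begin{align}
&A(u')=A(u)+\min_I\big(u(\dl_I)+t|I|\big)\ ,\label{Aspread}\\
&A(u')-h(u')\leq A(u)-h(u)\ .\label{mono}
\end{align}
Here $I$ runs through all subsets of $\{1,\dots,p\}$ and $\dl_I=\bigwedge_{i\in I}\dl_i$. The inequality (\ref{mono}) is strict if $p=1$, $u\geq0$ on $\mathcal{R}$, and $0<u(\dl_1)<-t$.
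\end{proposition}
We say that $u'$ is obtained by \emph{spreading} $u$ along the $\dl_i$ to level $t$.
\begin{proof}
The $\dl_i$ lower degrees, so they are locally nilpotent. They define an injective homomorphism
\begin{align*}
\phi=\exp\Big(\sum\tau_i\dl_i\Big):\mathcal{R}\longrightarrow\mathcal{R}[\tau_1,\dots,\tau_p]\ .
\end{align*}
Extend $u$ to the polynomial ring by giving each $\tau_i$ the weight $t$. Then $u'$ is the restriction of this extension along $\phi$, so it is a quasi-monomial valuation. It is $\C^*$ invariant by (\ref{ut}).

The Lie derivative of $\Theta$ along $\dl_i$ is $\Theta$ times an element of $\mathcal{R}_{-1}=0$. Therefore
\begin{align*}
\phi^*\Theta=\sum_I\pm\, d\tau_I\wedge\iota_{\dl_I}\Theta\ .
\end{align*}
Taking values gives (\ref{Aspread}).

We may spread along one derivation at a time, so it suffices to prove (\ref{mono}) for a single $\dl$. Put $\kappa=-u(\dl)-t$. If $\kappa\leq0$, then $u'=u$. Otherwise $A(u')=A(u)-\kappa$. Consider the filtrations of $\mathcal{R}_m$ given by
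\begin{align*}
u^{(i)}(g):=\min_{0\leq a\leq i}\big(u(\dl^ag)+at\big)\ .
\end{align*}
We have $u^{(0)}=u$, $u^{(m)}=u'$, and
\begin{align*}
u^{(i-1)}-\kappa\leq u^{(i)}\leq u^{(i-1)}\ .
\end{align*}
Moreover $u^{(i)}$ and $u^{(i-1)}$ agree on the kernel of $\dl^i$. The total weight of a filtered space is the sum of the total weights of a subspace and its quotient. Hence
\begin{align}\label{ranks}
W_m(u)-W_m(u')\leq\kappa\sum_{i\geq1}\rk\big(\dl^i:\mathcal{R}_m\to\mathcal{R}_{m-i}\big)\ .
\end{align}
By (\ref{binom}) this gives $h(u)-h(u')\leq\kappa$, which is (\ref{mono}).

For the last assertion choose $T>0$ with $u(g)\leq T\deg g$ for all nonzero homogeneous $g$. On the image of $\dl^i$ we have $u\geq i\,u(\dl)$. So the terms of (\ref{ranks}) with $i\,u(\dl)>T(m-i)$ vanish. These terms account for a fixed positive fraction of the first sum in (\ref{binom}).
\end{proof}

If $w\geq0$ is a valuation of $Q$, we write $w_t$ for the result of spreading $w$ along all of $V$ to level $t\geq0$. The valuation $w_0$ is trivial. So (\ref{mono}) recovers the K-semistability of projective space in the form
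\begin{align}\label{Pn}
h(w)\leq A(w)\ .
\end{align}

\subsection{The Ambient Pair}
From now on $X$, $v$ and $Z$ are as in Theorem \ref{main}. We need three published results. The first two are due to Liu, Xu and Zhuang \cite{lxz}.\\

\noindent I) \emph{Let $(Y,\Delta)$ be a log Fano pair with $\delta(Y,\Delta)\leq1$. Then $\delta(Y,\Delta)$ is rational and attained. Every valuation attaining it is quasi-monomial and has finitely generated associated graded ring.}\\

\noindent II) \emph{If $\delta(X)<1$, there is an effective $\mathbb{Q}$-divisor $D\sim_{\mathbb{Q}}-K_X$ such that $(X,(1-\delta(X))D)$ is a K-semistable log Fano pair.}\\

\noindent III) \emph{Let $(Y,\Delta)$ be a K-semistable log Fano pair and let $w$ satisfy $A_{Y,\Delta}(w)=S_{Y,\Delta}(w)$. Then the graded ring of $w$ defines the central fiber of a special test configuration of $(Y,\Delta)$, and this central fiber is a K-semistable log Fano pair.}\\

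For divisorial $w$, statement III) is \cite[Theorem 4.1]{bx} together with \cite[Lemma 3.1]{lwx}. The general case follows by I), because $w$ can be perturbed to a divisorial valuation with the same graded ring (\cite[Lemma 2.10]{lxz}). These results are usually stated for a Veronese subring. The full graded ring is a domain which is integral over that subring, with finite extension of fraction fields, so it is finitely generated as well.

Put
\begin{align}
\rho:=\frac{r\,\delta(X)}{n+1}\ ,\qquad \sigma:=r\,(1-\delta(X))\ ,\qquad c_j:=1-\frac{\rho}{d_j}\ .
\end{align}
Since $r\leq n$ we have $0<\rho<1$. Regarded as a valuation of $R$, the optimal valuation $v$ satisfies
\begin{align}\label{opt}
A(v)=\rho\,h(v)\ .
\end{align}
By II) there is a form $G\in Q$ of some degree $\mu>0$ such that the pair $(X,\frac\sigma\mu\{G=0\})$ is K-semistable. If $\sigma>0$, then (\ref{opt}) forces $v(G)=0$. If $\sigma=0$, we take any $G$ with $v(G)=0$. On $\PP^{N-1}$ set
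\begin{align*}
\Delta:=\sum_jc_j\{f_j=0\}+\frac\sigma\mu\{G=0\}\ .
\end{align*}
Then $-K_{\PP^{N-1}}-\Delta\sim_{\mathbb{Q}}\rho NH$.

\begin{definition} For a valuation $w$ of $Q$ we put
\begin{align}\label{beta}
\beta(w):=A(w)-\sum_jc_j\,w(f_j)-\frac\sigma\mu\,w(G)-\rho\,h(w)\ .
\end{align}
\end{definition}
This is the invariant $A-S$ of the pair $(\PP^{N-1},\Delta)$. It does not change when a multiple of $\deg$ is added to $w$. The next proposition is proved in the appendix.

\begin{proposition}\label{ambient}
$(\PP^{N-1},\Delta)$ is a K-semistable log Fano pair. That is, $\beta\geq0$.
\end{proposition}

For a valuation $w\geq0$ of $Q$ let $I_w$ be the homogeneous prime ideal $\{w>0\}$. Its zero set $Z_w\subset\PP^{N-1}$ is the center of $w$.

\begin{definition}
A valuation $w\geq0$ of $Q$ is \textbf{critical of level} $\lambda>0$ if $Z_w$ is a nonempty subvariety of $Z$, $w(G)=0$, $\beta(w)=0$, and
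\begin{align*}
w(f_j)\geq\lambda\ \mbox{ for all } j\ ,\qquad w(\dl)\geq-\lambda\ \mbox{ for all }\dl\in V\ .
\end{align*}
Its \textbf{rank} $q(w)$ is the largest $i$ for which there are $\dl_1,\dots,\dl_i\in V$ with $w(\dl_1\wedge\dots\wedge\dl_i)=-i\lambda$.
\end{definition}

Let $w$ be critical of level $\lambda$. The Jacobian matrix of $(f_1,\dots,f_k)$ has rank $k$ at every point of $Z_w$. In particular some derivative of $f_j$ has value zero, so $w(f_j)=\lambda$.

Initial forms will be denoted by a bar. Each $\dl\in V$ induces a derivation $\bar\dl$ of $\gr_wQ$ which lowers the degree by one and the weight by $\lambda$. The part of weight zero of $\gr_wQ$ is $Q/I_w$, and
\begin{align}\label{dbar}
\bar\dl\,(Q/I_w)=0\ ,\qquad \bar\dl\bar f_j=\dl f_j\bmod I_w\ .
\end{align}
Computing in a frame made of elements of $Q$ shows that $q(w)$ is the generic rank of the vector fields $\bar\dl$ on $\Spec\gr_wQ$. By (\ref{dbar}) we have $q(w)\geq k$. By (\ref{Aspread}),
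\begin{align}\label{slope}
A(w_t)=A(w)-q(w)(\lambda-t)\qquad\mbox{for $t\leq\lambda$ close to $\lambda$}\ .
\end{align}

\begin{proposition}\label{lift}
For $s\gg0$ there is a critical valuation $w$ of level $s$ with center $Z$ such that
\begin{align}\label{Awt}
A(w_t)=kt+\sum_{i=1}^n\min(a_i,t)\qquad(0\leq t\leq s)\ .
\end{align}
\end{proposition}
\begin{proof}
Choose forms $y_0,\dots,y_M\in Q$, among them a basis of $Q_1$, whose initial forms generate $\gr_vR$. Number them so that $y_0,\dots,y_n$ restrict to a frame for $v$. Give $y_i$ the weight $v(y_i)$ and $f_j$ the weight $s$, and filter $Q$ by the weights of monomials in the $y_i$ and $f_j$.

Choose finitely many relations $P_b(y)=0$ in $R$ whose initial forms generate the relations of $\gr_vR$. In $Q$ the element $P_b(y)$ lies in $(f_1,\dots,f_k)$, so it has weight at least $s$. If $s$ is large, the initial form of $P_b$ therefore vanishes in $\gr Q$, and we get a surjection
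\begin{align*}
(\gr_vR)[\bar f_1,\dots,\bar f_k]\longrightarrow\gr Q\ .
\end{align*}
The two sides have the same Hilbert function, so this is an isomorphism. Thus the filtration is a valuation $w$ with center $Z$, and $(y_0,\dots,y_n,f_1,\dots,f_k)$ is a frame for it. From (\ref{binom}) we get
\begin{align}\label{hlift}
h(w)=h(v)+s\sum_j\frac1{d_j}\ .
\end{align}

Let $\mathcal{O}$ be the localization of $Q$ at the ideal of $Z$. Fix $\varphi\in\mathcal{O}$. If $\varphi|_X\neq0$, then $w(\varphi)=v(\varphi)$ for large $s$. Otherwise $w(\varphi)\geq s$. In particular $w(G)=0$. Applying this to the Jacobian determinant of the frame gives $A(w)=A(v)+ks$. With (\ref{opt}) and (\ref{hlift}) this yields
\begin{align*}
\beta(w)=s\sum_j\Big(1-c_j-\frac\rho{d_j}\Big)=0\ .
\end{align*}
If $s\geq v(y_i)$ for all $i$, then $\dl\in V$ lowers the weight of every generator by at most $s$. So $w$ is critical of level $s$.

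It remains to find the minimum of $w$ on $\bigwedge^iV$, or equivalently on $\bigwedge^i(\mathcal{O}\otimes V)$. Choose a basis $\xi_1,\dots,\xi_k,\theta_0,\dots,\theta_n$ of $\mathcal{O}\otimes V$ with $\xi_if_j=\delta_{ij}$ and $\theta_if_j=0$. For $i\leq k$ the minimum is $-is$.

For $i\geq k$, express the products of these vector fields in the frame. Only finitely many minors occur, and they do not depend on $s$. For large $s$ the minimum comes from minors involving every $f_j$, and hence every $\xi_j$. The $\theta_i$ generate the vector fields on the cone over $X$, and the radial direction has weight zero. So by (\ref{weights}) the minimum is $-ks-(a_1+\dots+a_{i-k})$, with $a_{n+1}=0$. Now (\ref{Awt}) follows from (\ref{Aspread}).
\end{proof}

\subsection{The Lower Bound on the Rank}
\begin{proposition}\label{split}
Let $w$ be critical of level $\lambda$ with $q(w)=k$. Then
\begin{align*}
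\gr_wQ=Q'[\bar f_1,\dots,\bar f_k]
\end{align*}
is a polynomial ring over a finitely generated bigraded subring $Q'$ which is killed by every $\bar\dl$.
\end{proposition}
\begin{proof}
Write $\mathcal{R}=\gr_wQ$. By Proposition \ref{ambient} and III), $\Proj\mathcal{R}$ is the central fiber of a special degeneration of $\PP^{N-1}$. The hyperplane class extends to a $\mathbb{Q}$-Cartier Weil divisor on the klt total space. By Kawamata--Viehweg vanishing, $\mathcal{R}$ is the section ring of its restriction to the central fiber. So $\mathcal{R}$ is normal and its canonical module is $\mathcal{R}(-N)$. The K-semistability of the central fiber says that
\begin{align}\label{beta0}
A(u)-\sum_jc_j\,u(\bar f_j)-\frac\sigma\mu\,u(\bar G)-\rho\,h(u)\geq0
\end{align}
for all valuations $u$ of $\mathcal{R}$.

The $\bar\dl$ have generic rank $k$. By (\ref{dbar}) their span has a unique basis $\eta_1,\dots,\eta_k$ of rational vector fields with $\eta_i\bar f_j=\delta_{ij}$, and
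\begin{align}\label{eta}
\bar\dl=\sum_j(\bar\dl\bar f_j)\,\eta_j\qquad(\dl\in V)\ .
\end{align}
The field $\eta_j$ has degree $-d_j$ and weight $-\lambda$. The $\eta_j$ are combinations of the $\bar\dl$ with coefficients in the fraction field of $Q/I_w$, so they commute.

Suppose that all $\eta_j$ are regular. Then they are commuting locally nilpotent derivations with $\eta_i\bar f_j=\delta_{ij}$. Taylor's formula shows that $\mathcal{R}$ is the polynomial ring in the $\bar f_j$ over their common kernel $Q'$. The proposition then follows from (\ref{eta}).

We now assume that some $\eta_j$ is not regular and derive a contradiction. Let $J$ be the set of such indices, and for $\dl\in V$ put
\begin{align*}
\dl':=\sum_{j\in J}(\bar\dl\bar f_j)\,\eta_j\ .
\end{align*}
By (\ref{eta}) this is a regular derivation of $\mathcal{R}$ of degree $-1$. It kills $Q/I_w$. Choose $j_0\in J$ with $d:=d_{j_0}$ as small as possible. Let $u=\ord_D$, where $D\subset\Spec\mathcal{R}$ is a prime divisor along which $\eta_{j_0}$ has a pole. Then $D$ is $\C^*$ invariant, $A(u)=1$, and $u(\eta_{j_0})\leq-1$.

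Let $x$ be a linear form in $Q/I_w$ for which $e:=u(x)$ is minimal. The Jacobian matrix has rank $k$ everywhere on the affine variety $Z_w\setminus\{x=0\}$, so it has a right inverse there. Hence
\begin{align}\label{inverse}
x^{d-1}\eta_{j_0}=\sum_ab_a\,\dl_a'\ ,
\end{align}
where $\dl_a\in V$ and the $b_a$ are regular functions on $Z_w\setminus\{x=0\}$. The choice of $x$ gives $u(b_a)\geq0$. If $e$ were zero, (\ref{inverse}) would make $\eta_{j_0}$ regular along $D$. So $e\geq1$. By (\ref{inverse}) again, there is a $\dl\in V$ with
\begin{align*}
\kappa:=(d-1)e-u(\dl')\geq1\ .
\end{align*}

Let $u'$ be obtained by spreading $u$ along $\dl'$ to level $-(d-1)e$. We estimate each term of (\ref{beta0}) for $u'$. For $j\notin J$ we have $\dl'\bar f_j=0$. For $j\in J$, the element $\dl'\bar f_j$ is a form of degree $d_j-1\geq d-1$ in $Q/I_w$, and $\dl'$ kills it. Also $\bar G$ is a form of degree $\mu$ in $Q/I_w$. Therefore
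\begin{align*}
u'(\bar f_j)\geq0\ ,\qquad u'(\bar G)\geq\mu e\ .
\end{align*}
Filtering $\mathcal{R}$ by the powers of $x$ and using (\ref{binom}) gives $h(u)\geq e$. So Proposition \ref{spread} yields
\begin{align}\label{hu}
A(u')=1-\kappa\ ,\qquad h(u')\geq e-\kappa\ .
\end{align}
Substituting in (\ref{beta0}) we obtain
\begin{align}\label{contra}
0\leq-(1-\rho)(\kappa-1)-\rho(e-1)-\sigma e\ .
\end{align}

If $\delta(X)<1$, then $\sigma>0$ and (\ref{contra}) is absurd. If $\delta(X)=1$, then (\ref{contra}) forces $\kappa=e=1$. In this case $d\geq3$, so $0<u(\dl')=d-2<d-1$. By the last part of Proposition \ref{spread} the inequality in (\ref{hu}) is strict. Then so is (\ref{contra}), which is again absurd.
\end{proof}

\begin{proposition}\label{lower}
Let $w$ be critical of level $\lambda$. There is a $t\in(0,\lambda]$ such that $w_t$ is critical of level $t$, has the same center as $w$, and satisfies $q(w_t)>k$.
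\end{proposition}
\begin{proof}
For $0<t\leq\lambda$ the valuation $w_t$ has center $Z_w$. It satisfies $w_t(G)=0$, $w_t(f_j)=t$, and $w_t(\dl)\geq-t$ for $\dl\in V$. So it is critical of level $t$ as soon as $\beta(w_t)=0$.

By (\ref{Aspread}), $A(w_t)$ is continuous in $t$. Both $h(w_t)$ and $A(w_t)-h(w_t)$ are nondecreasing, so they are continuous too. Hence $\beta(w_t)$ is continuous.

For $t\leq w(I_w)$ we have $w_t=t\ord_{Z_w}$. If $\beta(\ord_{Z_w})=0$, any small $t$ will do, since the rank is then the codimension of $Z_w$ in $\PP^{N-1}$, which exceeds $k$.

Otherwise there is a smallest $t>0$ with $\beta(w_t)=0$. Replacing $w$ by $w_t$, we may assume that $\beta(w_t)>0$ for $0<t<\lambda$. We must show that $q(w)>k$.

Suppose that $q(w)=k$, and let $Q'$ be as in Proposition \ref{split}. Choose finitely many forms $y_i\in Q$ whose initial forms generate $Q'$. Since $\bar\dl\bar y_i=0$ for all $\dl\in V$,
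\begin{align*}
w(\dl^\alpha y_i)>w(y_i)-\lambda|\alpha|\qquad(\alpha\neq0)\ .
\end{align*}
So $w_{\lambda-\ep}(y_i)=w(y_i)$ for all $i$ and all small $\ep>0$. Each $Q_m$ has a basis adapted to $w$ which consists of monomials $y^\gamma f^\alpha$. Passing to $w_{\lambda-\ep}$ lowers the value of such a monomial by $\ep|\alpha|$. By (\ref{binom}),
\begin{align*}
h(w_{\lambda-\ep})\geq h(w)-\ep\sum_j\frac1{d_j}\ .
\end{align*}
Together with (\ref{slope}) this gives
\begin{align*}
\beta(w_{\lambda-\ep})\leq\ep\sum_j\Big(-1+c_j+\frac\rho{d_j}\Big)=0\ ,
\end{align*}
contrary to our assumption.
\end{proof}

\subsection{The Upper Bound on the Rank}
\begin{proposition}\label{shrink}
Let $w$ be critical with $q(w)\geq k+\dim Z_w$. Then equality holds, and there is a critical valuation whose center is a point.
\end{proposition}
\begin{proof}
Let $\lambda$ be the level of $w$, and write $q=q(w)$ and $\zeta=\dim Z_w$. Fix $\ep$ with $0<\ep<\min(\lambda/2,\,w(I_w))$. Choose linear forms $\ell_0,\dots,\ell_\zeta$ such that $\ell_0\notin I_w$ and the $\varphi_i=\ell_i/\ell_0$, $1\leq i\leq\zeta$, form a transcendence basis of $\C(Z_w)$.

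We first cut down the center. Suppose that $\zeta\geq1$. On a log smooth model of $\PP^{N-1}$, the valuation $w$ is monomial at the generic point of a stratum $E$ which dominates $Z_w$. For general $b\in\C$ the function $\varphi_1-b$ vanishes to first order along a prime divisor of $E$. Let $w'$ be the monomial valuation at the generic point of this divisor which keeps the weights of $w$ and gives $\varphi_1-b$ the weight $\ep$. Then $w'\geq w$ on $Q$, and
\begin{align}\label{raise}
A(w')=A(w)+\ep\ ,\qquad h(w')\geq h(w)+\ep\ .
\end{align}
For the second relation, take a basis of $Q_m$ adapted both to $w$ and to the filtration by powers of $\ell=\ell_1-b\ell_0$. We have $w'(\ell^ig)\geq w(\ell^ig)+i\ep$, and (\ref{binom}) applies.

We claim that $w'(\dl)\geq-\lambda$ for $\dl\in V$, and that some product of $q$ elements of $V$ still has the value $-q\lambda$. Take a frame for $w$ consisting of $\ell_0$, the local equations defining $E$, and a lift of a transcendence basis of $\C(E)$ that contains $\varphi_1$. Replacing $\varphi_1$ by $\varphi_1-b$ gives a frame for $w'$. For general $b$, the valuations $w'$ and $w$ agree on any finite set of functions given in advance. So only the components along $\varphi_1$ change their value. For $\dl\in V$ this component has $w$-value at least $0$ and $w'$-value at least $-\ep>-\lambda$. It contributes to the leading terms for neither valuation, and the claim follows.

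Repeat this with $\varphi_2,\dots,\varphi_\zeta$, and call the result $w'$ again. If $\zeta=0$, put $w'=w$. The center of $w'$ is a general point $p\in Z_w$, so $G(p)\neq0$. The maximal ideal at $p$ is generated by the ideal of $Z_w$ and the $\varphi_i-\varphi_i(p)$. So every form vanishing at $p$ has $w'$-value at least $\ep$.

Next we spread. Let $V_p\subset V$ be the common kernel of the $df_j$ at $p$. It has codimension $k$. The leading terms of the elements of $V$ have rank at least $q$, so some product of $q-k$ elements of a basis of $V_p$ has $w'$-value $-(q-k)\lambda$. Let $w''$ be obtained by spreading $w'$ along $V_p$ to level $\lambda-\ep$. By (\ref{raise}) and Proposition \ref{spread},
\begin{align*}
A(w'')\leq A(w)+(\zeta-q+k)\ep\ ,\qquad A(w'')-h(w'')\leq A(w)-h(w)\ .
\end{align*}

For $\dl\in V_p$ the form $\dl f_j$ vanishes at $p$, so $w'(\dl f_j)+\lambda-\ep\geq\lambda$. The higher derivatives in (\ref{ut}) contribute at least $2(\lambda-\ep)\geq\lambda$. Hence $w''(f_j)\geq\lambda$. Writing $A-\rho h=(1-\rho)A+\rho(A-h)$ in (\ref{beta}), we get
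\begin{align*}
0\leq\beta(w'')\leq(1-\rho)(\zeta-q+k)\,\ep\ .
\end{align*}
Thus $q=k+\zeta$ and $\beta(w'')=0$. The center of $w''$ is $p$. The elements of $V$ commute with those of $V_p$, so $w''(\dl)\geq-\lambda$ for all $\dl\in V$. Therefore $w''$ is critical of level $\lambda$.
\end{proof}

\begin{corollary}\label{upper}
Every critical valuation satisfies $q(w)<k+\dim Z_w$.
\end{corollary}
\begin{proof}
Otherwise Proposition \ref{shrink} gives a critical valuation centered at a point. By Proposition \ref{lower} we may assume that its rank exceeds $k$. This contradicts the equality in Proposition \ref{shrink}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $w$ be the lift of $v$ from Proposition \ref{lift}, and choose $t$ as in Proposition \ref{lower}. Comparing (\ref{slope}) with (\ref{Awt}) gives
\begin{align*}
q(w_t)=k+\#\{i:\ a_i\geq t\}\ .
\end{align*}
By Proposition \ref{lower} and Corollary \ref{upper},
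\begin{align*}
1\leq\#\{i:\ a_i\geq t\}<z\ .
\end{align*}
Hence $z\geq2$ and $a_1\geq t>a_z$. This proves ii) and the lower bound in i).

Suppose that $z=n-1$. Then $n\geq3$, and $v$ is a multiple of $\ord_Z$. The divisor $Z$ lies in the smooth locus, so it is Cartier. By the Grothendieck--Lefschetz theorem $Z\sim bH$ for an integer $b\geq1$. So $S_X(\ord_Z)=r/(b(n+1))<1=A_X(\ord_Z)$, contrary to $\delta(X)\leq1$. This completes i).

For iii) we combine $\beta(w_t)=0$ with (\ref{Pn}) to get $(1-\rho)A(w_t)\leq t\sum c_j$. By (\ref{Awt}) this reads
\begin{align*}
(1-\rho)\sum_i\min(a_i,t)\leq\rho\,t\sum_j\frac{d_j-1}{d_j}\ .
\end{align*}
Since $t\leq a_1$, the sum on the left is at least $tA_X(v)/a_1$. Also $\rho\leq r/(n+1)$ gives $\rho/(1-\rho)\leq r/\sum(d_j-1)$. Therefore $A_X(v)/a_1\leq r/\min d_j$. \hfill$\Box$

\begin{remark}
To prove that every smooth Fano complete intersection is K-semistable, it would be enough to exclude $k<q(w)<k+\dim Z_w$. If the vector space spanned by the $\bar\dl$ has dimension exactly $q=q(w)$, this is easy. In that case (\ref{dbar}) is a surjection $\mathcal{O}^{q}\to\bigoplus\mathcal{O}(d_j-1)$ on $Z_w$, and Chern classes force $q\geq k+\dim Z_w$. In general the $\bar\dl$ only span a globally generated sheaf, and we have not been able to treat this case.
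\end{remark}

\subsection{Appendix: Proof of Proposition \ref{ambient}}
Let $u$ be a divisorial valuation of $\PP^{N-1}$. Fix a small rational $\ep>0$ and a large integer $m$. Choose positive integers $\nu_1,\dots,\nu_k$ such that $\alpha\mapsto\nu\cdot\alpha$ is injective on $\{|\alpha|\leq m\}$. Filter $Q$ by the ideals generated by the $f^\alpha$ with $\nu\cdot\alpha\geq i$. The $f_j$ form a regular sequence, so the graded ring is $R[t_1,\dots,t_k]$. This degenerates $\C^N$ to $\Spec R\times\C^k$.

Choose a basis of $Q_m$ adapted to this filtration and to $u$. Let $D_m$ be the sum of the divisors of its elements, divided by $m\dim Q_m$. Then $D_m$ has degree one, and $Nu(D_m)\to h(u)$ as $m\to\infty$.

The initial forms of the basis are the elements $t^\alpha g$, where for each $\alpha$ the factor $g$ runs through a basis of $R_{m-\sum\alpha_jd_j}$. By (\ref{binom}), the cone over $\Delta+(1-\ep)\rho ND_m$ degenerates to
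\begin{align}\label{limit}
\sum_j\Big(c_j+(1-\ep)\frac\rho{d_j}+o(1)\Big)\{t_j=0\}+\widehat\Gamma_m\times\C^k\ .
\end{align}
Here $\widehat\Gamma_m$ is the cone over
\begin{align*}
\Gamma_m=\frac\sigma\mu\{G=0\}+\big((1-\ep)\rho(n+1)+o(1)\big)D_m'\ ,
\end{align*}
and $D'_m$ is a convex combination of basis type divisors of $H$ on $X$. Those of any fixed degree have total coefficient $o(1)$.

The pair $(X,\frac\sigma\mu\{G=0\})$ is K-semistable, with anticanonical class $\rho(n+1)H$. By \cite{bj}, the infimum of the log canonical thresholds of its basis type divisors of degree $m'$ tends to its stability threshold as $m'\to\infty$. Moreover, the thresholds of all effective $\mathbb{Q}$-divisors in the class $H$ have a positive lower bound. So $(X,\Gamma_m)$ is log canonical for large $m$.

The degree of $\Gamma_m$ is then less than $r$, so the cone over this pair is log canonical too. The coefficients of the $\{t_j=0\}$ in (\ref{limit}) are less than one. Hence (\ref{limit}) is a log canonical boundary on $\Spec R\times\C^k$.

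By inversion of adjunction and homogeneity, $(\PP^{N-1},\Delta+(1-\ep)\rho ND_m)$ is log canonical. Therefore
\begin{align*}
A(u)-u(\Delta)\geq(1-\ep)\rho N\,u(D_m)\ .
\end{align*}
Letting $m\to\infty$ and $\ep\to0$ gives $\beta(u)\geq0$. Since $h(u)>0$, the pair is klt. By the valuative criterion it is K-semistable, and $\beta\geq0$ on all valuations \cite{fujita,li,bj}. \hfill$\Box$

\end{document}
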